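\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wn}{\mathcal{W}_n}
\newcommand{\Per}{\mathcal{Z}}

\title{The weight spectrum of binary Steinhaus triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary Steinhaus triangle is a triangle of zeroes and ones in which each entry below the first row is the sum modulo $2$ of the two entries above it. Its weight is its number of ones, and for size $n$ it lies between $0$ and $\lceil n(n+1)/3\rceil$. Steinhaus asked whether one particular weight occurs, namely half the number of entries. We study which weights occur at all. With $\gamma=\log 9/\log 6=1.226\ldots$, we prove that every even integer at distance at least $n^{\gamma}(\log n)^{17}$ from both ends of the range is a weight when $n$ is large. The exponent $\gamma$ is optimal at both ends: within distance $o(n^\gamma)$ of an end, almost no integer is a weight. Odd integers behave in the same way, apart from an obstruction governed by the power of $2$ dividing $n+2$.
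\end{abstract}

\tableofcontents

\section{Introduction}

We write $\F=\Z/2\Z$ and $t_n=n(n+1)/2$. Logarithms without a base are natural, and all implied constants are absolute.

\begin{defn}[Binary Steinhaus triangles]
Let $x=(x_0,\ldots,x_{n-1})\in\F^n$. The \emph{Steinhaus triangle} $\nabla x$ of \emph{size} $n$ is the array $(a_{i,j})$, indexed by the pairs of non-negative integers with $i+j<n$, such that
$$
a_{0,j}=x_j\qquad\text{and}\qquad a_{i+1,j}=a_{i,j}+a_{i,j+1}.
$$
The \emph{weight} $W(x)$ is the number of ones in $\nabla x$. The \emph{weight spectrum} is the set $\Wn=\{W(x)\mid x\in\F^n\}$.
\end{defn}

Steinhaus \cite{Steinhaus} asked whether $t_n/2\in\Wn$ whenever $t_n$ is even, that is, whether balanced triangles exist. Harborth \cite{Harborth} proved that they do, and further constructions appear in \cite{EH,Chappelon2017}. Molluzzo \cite{Molluzzo} raised the same question modulo $m$, and Chappelon \cite{Chappelon2025} recently built infinitely many balanced triangles for every modulus. These works concern a single distribution of the entries. Behind them lies a wider question, studied since \cite{Harborth} and described as very difficult in \cite[Section~2]{Chappelon2025}.

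\begin{prob}[Weight Spectrum Problem]\label{prob}
Which integers are the weight of a binary Steinhaus triangle of size $n$?
\end{prob}

Previous work on Problem~\ref{prob} deals mostly with the two ends of the spectrum. The least positive weight is $n$ and the greatest weight is
$$
M_n=\left\lceil \frac{n(n+1)}{3}\right\rceil ,
$$
see \cite{Harborth,Chang}. Chang \cite{Chang} found the four smallest and the three largest weights; see also Brunat and Maureso \cite{BM1}. The closest results to ours are those of Malyshev and Kutyreva \cite{MK} and of Malyshev \cite{Malyshev}. For fixed $C$ and large $n$, they show that the weights within $Cn$ of either end gather in boundedly many clusters of bounded length. So the spectrum is very sparse at its ends. Elsewhere, weights have been computed for special families, such as the nearly balanced triangles of \cite{Chappelon2017} and the triangles generated by a single one \cite{BM2}. The full spectrum is known for a different local rule \cite{BO}, but for Pascal's rule we know of no earlier proof that $\Wn$ contains even a positive proportion of $\{0,\ldots,M_n\}$.

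In this paper Problem~\ref{prob} is solved outside two short intervals at the ends of the range, and the length of these intervals is shown to be optimal up to a logarithmic factor. Put
$$
\gamma=\frac{\log 9}{\log 6}=1.226\ldots,\qquad \alpha=\frac{\log 9}{\log(3/2)}=5.419\ldots,\qquad \Delta(w)=\min(w,M_n-w).
$$
Write $n+2=2^vn'$ with $n'$ odd, and let
$$
\Omega_n=3^vn',\qquad\text{so that}\quad n+2\le\Omega_n\le(n+2)^{\log_23}.
$$
Our main result is the following.

\begin{thm}\label{main}
Let $n$ be sufficiently large, and let $w$ be an integer with $\Delta(w)\ge n^{\gamma}(\log n)^{17}$.
\begin{enumerate}
\item[i)] If $w$ is even, then $w\in\Wn$.
\item[ii)] If $w$ is odd, $n+2$ is not a power of $2$ and $\Delta(w)\ge2\Omega_n$, then $w\in\Wn$.
\end{enumerate}
\end{thm}

The extra hypotheses in ii) reflect a real obstruction. If $n+2$ is a power of $2$, there is no odd weight; otherwise the least odd weight lies between $\Omega_n/3$ and $\Omega_n$ (Proposition~\ref{odd}). The second theorem counts the weights at every scale below $n^\gamma$.

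\begin{thm}\label{ends}
There is a constant $C$ such that, for all sufficiently large $n$ and all $K$ with $n\le K\le n^\gamma$, each of the intervals $[0,K]$ and $[M_n-K,M_n]$ contains at least $(K/n)^{\alpha}(\log n)^{-100}$ and at most $C(K/n)^{\alpha}$ elements of $\Wn$.
\end{thm}

Since $(\gamma-1)\alpha=\gamma$, the proportion of weights among the integers within $\varepsilon n^\gamma$ of an end is $O(\varepsilon^{\alpha-1})$. Hence the exponent $\gamma$ in Theorem~\ref{main} cannot be lowered at either end. Together with Proposition~\ref{odd}, the two theorems give the size of the spectrum.

\begin{cor}
There are constants $c,C>0$ such that, for large $n$, the number of even integers of $[0,M_n]$ missing from $\Wn$ lies between $cn^\gamma$ and $Cn^\gamma(\log n)^{17}$. If $n+2$ is not a power of $2$, the total number of missing integers lies between $c(n^\gamma+\Omega_n)$ and $C(n^\gamma(\log n)^{17}+\Omega_n)$. In particular, $|\Wn|\sim n^2/6$ when $n+2$ is a power of $2$, and $|\Wn|\sim n^2/3$ otherwise.
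\end{cor}

We do not list the individual weights inside the two end intervals, and we do not know whether the logarithmic factors can be removed.

Here is where $\gamma$ comes from. A triangle of weight about $n(3/2)^s$ vanishes at distance more than $O(2^s)$ from its sides. Its weight then has the form $A\lfloor n/2^s\rfloor+B$ with $A,B=O(3^s)$. Such numbers can fill an interval only when $6^s$ reaches the order of $n$, and at that point $n(3/2)^s$ has order $n^\gamma$. The main work is to prove that there is no other obstruction. The difficulty is that a triangle cannot be modified locally, since two distinct triangles differ in at least $n$ entries. We first approach the target weight with a random choice, and then remove the error with a device placed in the first row beforehand. This order of steps is borrowed from the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

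Section~2 collects basic facts. Section~3 describes the triangles of small weight, and Section~4 deduces the upper bound in Theorem~\ref{ends}. Weights modulo $2$ and $4$ are treated in Section~5. The approximate step is carried out in Section~6 and the exact step in Section~7. The proofs of Theorems~\ref{main} and~\ref{ends} are finished in Section~8.

\section{Preliminaries}

The elements of $\F^n$ are called \emph{rows}, and $\delta_j$ is the row with a single one, at position $j$. We put
$$
\beta=\log_2(3/2)=0.584\ldots.
$$
The entries of $\nabla x$ are
\begin{equation}\label{entry}
a_{i,j}(x)=\sum_{c=0}^i\binom ic x_{j+c}.
\end{equation}
They are linear in $x$, so that
$$
|W(x+y)-W(x)|\le W(y)\qquad\text{and}\qquad W(x+y)\equiv W(x)+W(y)\pmod 2.
$$
By Lucas' theorem, $\binom ic$ is odd exactly when every binary digit of $c$ is at most the corresponding digit of $i$. In particular, the first $2^s$ rows of Pascal's triangle contain $3^s$ odd entries.

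\begin{defn}[Sites and triples]
We identify the index $(i,j)$ with the \emph{site} $P=(i,j,k)\in\N^3$, where $k=n-1-i-j$, and we write $a_P$ for $a_{i,j}$. Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$. An \emph{elementary triple} is a set $\{P+e_1,P+e_2,P+e_3\}$, where $P\in\N^3$ has coordinate sum $n-2$.
\end{defn}

An array is a Steinhaus triangle if and only if it sums to zero on each elementary triple. So any permutation of the three coordinates sends triangles to triangles. A triangle is supported in $\{j<t\}$ if and only if its first row is supported in the first $t$ positions. The same holds for $\{k<t\}$ and the last $t$ positions. The indicator functions of $\{i=0\}$, $\{j=0\}$ and $\{k=0\}$ are triangles, which we call the three \emph{sides}.

Let $q$ be a power of $2$. By Lucas' theorem, $a_{i+q,j}=a_{i,j}+a_{i,j+q}$. In other words,
\begin{equation}\label{frob}
a_{P+qe_1}+a_{P+qe_2}+a_{P+qe_3}=0
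\end{equation}
for all $P\in\N^3$ with coordinate sum $n-1-q$. Thus the triangle of a $q$-periodic row is supported in $\{i<q\}$. Moreover, the sites in a given congruence class modulo $q$ carry a Steinhaus triangle, which we call a \emph{$q$-subtriangle}. The coordinates of the reduced representative of the class have sum between $0$ and $3(q-1)$, so the size $N'$ of a $q$-subtriangle satisfies
\begin{equation}\label{subsize}
\frac{n+2}{q}-2\le N'\le\frac{n-1}{q}+1 .
\end{equation}
Splitting a triangle according to congruence classes of sites is also the basic tool of \cite{Chappelon2025}.

\begin{defn}[The space $\Per$]
Let $\Per$ be the space of rows $z$ such that $z_j+z_{j+1}+z_{j+2}=0$ for all $j$. It consists of $0$ and of the three shifts of $110110\cdots$.
\end{defn}

For $z\in\Per$ we have $a_{i,j}(z)=z_{j+2i}$, where $z$ is extended periodically. If $z\ne0$, then three sites in arithmetic progression, parallel to a side and with step a power of $2$, carry the values $0,1,1$ in some order. Counting row by row gives
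\begin{equation}\label{zweight}
|W(z)-M_n|\le n\qquad(z\in\Per\setminus\{0\}).
\end{equation}
The three non-zero elements of $\Per$ sum to zero, so at least one of them has even weight.

The last result of this section provides rows of small weight. A \emph{comb} is an arithmetic progression of integers whose common difference and number of terms are both powers of $2$. A single point is a comb.

\begin{lem}\label{comb}
Let $S=2^s\le2n$. Suppose that $x\in\F^n$ is the indicator of
\begin{enumerate}
\item[a)] a comb contained in the first $S$ or in the last $S$ positions, or
\item[b)] the set $(H+S\Z)\cap[0,n)$, where $H\subset[0,S)$ is a comb.
\end{enumerate}
Then $W(x)\le3^s\lceil n/S\rceil\le3nS^\beta$.
\end{lem}

\begin{proof}
The generating polynomial of a comb over $\F$ has the form $X^\tau(1+X)^m$. By \eqref{entry} and Vandermonde's identity, the comb contributes $\binom{m+i}{\tau+m-j}$ to $a_{i,j}$. By Lucas' theorem, this number can be odd for only $3^s$ values of $(i,j)$ modulo $S$. These values do not change when $\tau$ is shifted by a multiple of $S$. In case~a) we may assume by symmetry that $\nabla x$ is supported in $\{j<S\}$, and in case~b) it is supported in $\{i<S\}$. Each of these regions has at most $\lceil n/S\rceil$ sites in each class modulo $S$.
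\end{proof}

\section{Thin triangles}

We show here that a triangle of small weight is concentrated near its sides.

\begin{defn}[Thin triangles]
A triangle, or its first row, is \emph{$t$-thin} if the triangle vanishes at every site whose three coordinates are at least $t$.
\end{defn}

Malyshev and Kutyreva \cite{MK} proved that a triangle of weight $O(n)$ is $O(1)$-thin. We need the following quantitative form, which is in the spirit of the weight inequalities of Massey, Costello and Justesen \cite{MCJ}. Lemma~\ref{comb} shows that its order of magnitude is correct.

\begin{prop}\label{spread}
If $x\in\F^n$ is not $(2^s-1)$-thin, then
$$
W(x)\ge3^s\left(\frac{n+2}{2^s}-2\right).
$$
\end{prop}

\begin{proof}
A non-zero triangle of size $N$ has weight at least $N$. Indeed, its last non-zero row consists only of ones, and each earlier row contains a one. By \eqref{subsize}, it is therefore enough to find $3^s$ ones that are pairwise incongruent modulo $2^s$.

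We prove by induction on $c\le s$ that there are $3^c$ ones, pairwise incongruent modulo $2^c$, whose coordinates are all at least $2^s-2^c$. The case $c=0$ is the hypothesis. Let $c<s$, and let $P$ be one of the sites already found. Its coordinates are at least $2^c$. For each $m\in\{1,2,3\}$, relation \eqref{frob} at $P-2^ce_m$ gives an index $m'\ne m$ such that there is a one at $P+2^c(e_{m'}-e_m)$. The three unordered pairs $\{m,m'\}$ are not all equal. So two of these new sites, together with $P$, are pairwise incongruent modulo $2^{c+1}$. They are congruent to $P$ modulo $2^c$, and their coordinates are at least $2^s-2^{c+1}$. Doing this for every $P$ proves the statement for $c+1$.
\end{proof}

\begin{lem}\label{strips}
Let $2t\le n$. A $t$-thin triangle of size $n$ is the sum of three triangles supported in $\{i<t\}$, $\{j<t\}$ and $\{k<t\}$ respectively. In particular, a $1$-thin triangle of size at least $2$ is a sum of sides.
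\end{lem}

\begin{proof}
Row $t$ of the triangle has length $n-t\ge t$, and it vanishes outside its first $t$ and last $t$ positions. For $j<t$, row $t$ of $\nabla\delta_j$ has a one at position $j$ and zeroes after it. So any values in the first $t$ positions of row $t$ can be cancelled by a triangle supported in $\{j<t\}$. By symmetry, the last $t$ positions can be cancelled by a triangle supported in $\{k<t\}$. What remains vanishes on row $t$, and hence on all later rows.
\end{proof}

\section{Gaps near the extreme weights}

This section proves the upper bound in Theorem~\ref{ends}. We first show that the triangles at both ends of the spectrum are thin perturbations of $\Per$; compare \cite{Malyshev} for the range $K=O(n)$.

Let $n$ be large and $n\le K\le n^\gamma$. Let $s$ be the least integer with $(3/2)^s\ge100K/n$, and put $q=2^s$. Then
\begin{equation}\label{scales}
q=O(n^{0.39}),\qquad Kq/n=O(3^s),\qquad 9^s=O\big((K/n)^\alpha\big).
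\end{equation}
By Proposition~\ref{spread}, a triangle of size $n$ or $n-2$ that is not $q$-thin has weight at least $3^s(n/q-2)\ge50K$.

\begin{lem}\label{stable}
If $\Delta(W(x))\le K$, then there is $z\in\Per$ such that $x+z$ is $q$-thin and $|W(x)-W(z)|\le2K$.
\end{lem}

\begin{proof}
If $W(x)\le K$, take $z=0$. Suppose that $W(x)\ge M_n-K$. Each of the $t_{n-1}$ elementary triples contains zero or two ones. Let $R$ be the number of triples that contain none. A site belongs to as many triples as it has non-zero coordinates, so
$$
3W(x)\le2(t_{n-1}-R)+3n.
$$
Since $3W(x)\ge n(n+1)-3K$, we get $2R\le n+3K$, and so $R\le2K$. Note that $R$ is also the number of pairs of horizontally adjacent zeroes in $\nabla x$.

Define $y\in\F^{n-2}$ by $y_j=x_j+x_{j+1}+x_{j+2}$. We have $a_{i,j}(y)=1$ exactly when the word $a_{i,j}(x)\,a_{i,j+1}(x)\,a_{i,j+2}(x)$ is $100$, $001$, $111$ or $010$. The first two words contain a pair of adjacent zeroes. The word $111$ lies above such a pair. If $i\ge1$, the word $010$ lies below $0011$ or $1100$. A given pair arises in at most five of these ways, whence
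$$
W(y)\le5R+n\le11K.
$$
Therefore $y$ is $q$-thin.

It follows that the entries $a_{q,j}(x)$ with $q\le j\le n-1-2q$ satisfy the recurrence defining $\Per$. They thus agree with the entries $a_{q,j}(z)$ for some $z\in\Per$. These entries determine all the sites whose coordinates are at least $q$, so $x+z$ is $q$-thin. A $q$-thin triangle has weight at most $3qn<M_n-K$, so $z\ne0$. Now \eqref{zweight} gives $|W(x)-W(z)|\le2K$.
\end{proof}

\begin{prop}\label{few}
There are $O((K/n)^\alpha)$ weights $w\in\Wn$ with $\Delta(w)\le K$.
\end{prop}

\begin{proof}
Let $x$ and $z$ be as in Lemma~\ref{stable}, and put $N=\lfloor n/q\rfloor$. By \eqref{subsize}, each $q$-subtriangle of $\nabla(x+z)$ has size $N-1$, $N$ or $N+1$. It is $1$-thin, so it is a sum of sides by Lemma~\ref{strips}. Let $A$ be the total number of sides used in all these subtriangles.

Put $\varepsilon=1$ if $z=0$, and $\varepsilon=-1/3$ otherwise. The sum of $(-1)^{a_P(z)}$ along one side of a subtriangle is $\varepsilon N+O(1)$. Two sides of a subtriangle meet in a single site. Hence
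$$
W(x)-W(z)=\sum_{P:\ a_P(x+z)=1}(-1)^{a_P(z)}=\varepsilon AN+O(A).
$$
As $N$ is large, this gives $AN/6\le2K$, and so $A=O(3^s)$ by \eqref{scales}. For given $z$ and $A$ there are $O(A+1)$ possible values of $W(x)$. The total is $O(9^s)$, and \eqref{scales} concludes.
\end{proof}

\section{Weights modulo 2 and 4}

We now locate the least odd weight, and we show that there is no further obstruction modulo $4$. Recall that $n+2=2^vn'$ with $n'$ odd. The first assertion below is a direct consequence of the classical formula for the sum of the entries.

\begin{prop}\label{odd}
If $n'=1$, every element of $\Wn$ is even. If $n'>1$, the row $\omega=\delta_{2^v-1}$ has odd weight, $W(\omega)\le\Omega_n$, and every odd element of $\Wn$ is at least $\Omega_n/3$.
\end{prop}

\begin{proof}
By \eqref{entry},
$$
W(\delta_j)\equiv\sum_{b=0}^{j}\ \sum_{c=0}^{n-1-j}\binom{b+c}{b}=\binom{n+1}{j+1}-1\pmod2.
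$$
The binary expansion of $n+1$ ends with exactly $v$ ones. So $W(\delta_j)$ is even for $j<2^v-1$, and this covers all positions when $n'=1$.

Let $n'\ge3$. Then $2^v-1$ is a position and $W(\omega)$ is odd. Lemma~\ref{comb} gives $W(\omega)\le3^v\lceil n/2^v\rceil\le\Omega_n$. Put $t=2^v-1$, so that $2t\le n$. We have just seen that every triangle supported in $\{j<t\}$ has even weight. By symmetry and Lemma~\ref{strips}, every $t$-thin triangle has even weight. By Proposition~\ref{spread}, an odd weight is therefore at least $3^v(n'-2)\ge\Omega_n/3$.
\end{proof}

Let $\mathcal E$ be the space of rows supported in the first seven and the last seven positions. Every $f\in\mathcal E$ satisfies $W(f)\le14n$.

\begin{lem}\label{four}
Let $n\ge14$. If $w\equiv W(x)\pmod2$, then $W(x+f)\equiv w\pmod4$ for some $f\in\mathcal E$.
\end{lem}

\begin{proof}
Consider the bilinear form $B(x,y)=\sum_Pa_P(x)a_P(y)$, with values in $\F$. Let $U$ be the space of $4$-periodic rows, and let $V$ be the span of $\delta_3,\ldots,\delta_6$. Let $\sigma$ be the shift on $U$. Over $\F$ we have $(1+\sigma)(1+\sigma^{-1})=\sigma+\sigma^{-1}$, and $(\sigma+\sigma^{-1})^2=0$ on $U$. So \eqref{entry} gives, for $h\in U$ and $3\le\tau\le6$,
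$$
B(h,\delta_\tau)=\sum_{i=0}^3\big((\sigma+\sigma^{-1})^ih\big)_\tau=\big((1+\sigma+\sigma^{-1})h\big)_\tau .
$$
The operator $1+\sigma+\sigma^{-1}$ is its own inverse. Thus $B$ is a non-degenerate pairing between the four-dimensional spaces $U$ and $V$. The rows of even weight form subspaces of $U$ and $V$ of dimension at least $3$, and $B$ cannot vanish on their product.

We have found two triangles of even weight with an odd number of common ones. They are supported in $\{i<4\}$ and $\{j<7\}$. After a permutation of the coordinates, they are supported in $\{j<4\}$ and $\{k<7\}$, and their first rows $f_1,f_2$ lie in $\mathcal E$. Now
$$
W(x+f_1+f_2)-W(x+f_1)-W(x+f_2)+W(x)\equiv2\pmod4,
$$
because each common one contributes $\pm2$ and the other sites contribute $0$. The four weights have the parity of $w$, and they are not all congruent modulo $4$. One of them is therefore congruent to $w$.
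\end{proof}

\section{Approximating a weight}

Randomizing the first $t$ positions of a row, for $t=0,1,2,\ldots$, moves the weight in small and predictable steps. Let $\rho$ be uniformly distributed in $\F^n$. For $0\le t\le n$, let $\rho^{(t)}$ agree with $\rho$ in the first $t$ positions and vanish elsewhere. Let $E_t(x)$ be the expectation of $W(x+\rho^{(t)})$.

\begin{lem}\label{approx}
For every row $x$ and every $t$,
\begin{equation}\label{mean}
E_t(x)=\tfrac12\,\#\{P\mid j<t\}+\#\{P\mid j\ge t,\ a_P(x)=1\}.
\end{equation}
In particular, $E_0(x)=W(x)$ and $|E_{t+1}(x)-E_t(x)|\le n/2$. Moreover,
$$
\big|W(x+\rho^{(t)})-E_t(x)\big|\le n\log n
$$
with probability $1-O(1/\log n)$.
\end{lem}

\begin{proof}
If $j\ge t$, then $a_{i,j}(\rho^{(t)})=0$. If $j<t$, then
$$
a_{i,j}(\rho^{(t)})=\sum_{c<t-j}\binom ic\rho_{j+c}
$$
is a non-zero linear form whose first variable is $\rho_j$. This proves \eqref{mean}.

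Distinct non-zero linear forms over $\F$ are independent random variables. Suppose that the forms at $(i,j)$ and $(i',j')$ coincide. Then $j=j'$. Taking for $c$ the powers of $2$ below $t-j$, we see that $i$ and $i'$ are congruent modulo the least power of $2$ that is at least $t-j$. So the form at $(i,j)$ occurs at no more than $\lceil n/(t-j)\rceil\le2n/(t-j)$ sites. The variance of $W(x+\rho^{(t)})$ is therefore at most
$$
\frac14\sum_{j<t}n\cdot\frac{2n}{t-j}\le\frac{n^2(1+\log n)}2,
$$
and Chebyshev's inequality applies.
\end{proof}

\section{Exact adjustment of a weight}

We construct a family of rows of small weight with the following property. After a member of the family has been added to a suitable row, the total weight can be changed by prescribed multiples of $4$ without leaving the family. Throughout, $n$ is large.

\begin{defn}[Parameters]
Let $\ell$ be the power of $2$ with $\log_2n\le\ell<2\log_2n$. Fix $z\in\Per$ and an integer $r\ge1$ with $2^r\le\sqrt n$. Put
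$$
D=2\ell^7,\qquad Q=2^rD,\qquad q=32DQ=128\,\ell^{14}2^r.
$$
These are powers of $2$, and $q=o(n)$. Fix also a multiple $L$ of $q$ with $q\le L\le0.91n$.

The elements of $\{0,\ldots,D-1\}$ are called \emph{digits}. We partition them into $2r$ \emph{stages}, each with at least $\ell^6$ digits. For each $b\in\{0,\ldots,r-1\}$ there are two stages of \emph{level} $b$, one called \emph{local} and the other \emph{global}.
\end{defn}

\begin{defn}[Frames, slots and windows]
The \emph{frames} are the intervals $[mq,(m+1)q)$ with $m\in\N$. A frame is \emph{active} if $L/q\le m\le\lfloor n/q\rfloor-2$. The number $\mu$ of active frames satisfies
\begin{equation}\label{mu}
\frac{n}{20q}\le\mu\le\frac nq .
\end{equation}
Each frame is cut into $8D$ consecutive \emph{slots} of length $4Q$, numbered from $0$. The slots $8d,\ldots,8d+7$ belong to the digit $d$. If such a slot starts at $c$, its \emph{port} is the position $\tau=c+Q+2^rd$, and its \emph{window} is the interval $(\tau-Q,\tau+Q)$. A row is \emph{admissible} if it vanishes on every window of every active frame.
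\end{defn}

A window lies inside its slot and does not contain the last position of the slot. Thus a row is admissible as soon as its ones all lie in the first $L$ positions, in the last $q$ positions, or at last positions of frames.

\begin{defn}[The rows $h(\xi)$ and $u(\kappa)$]
Let $\xi,\kappa\in\{0,1\}^D$. The row $h(\xi)$ takes the value $\xi_d$ at the positions congruent to $2^rd$ modulo $Q$. It vanishes at the positions not divisible by $2^r$.

Let $g$ be the $q$-periodic row defined as follows, for each digit $d$ of level $b$. On the slots $8d,\ldots,8d+3$ it is the indicator of the multiples of $2^b$. On the slots $8d+4,\ldots,8d+7$ it vanishes.

Put $\nu=1$ if $z=0$, and $\nu=3$ otherwise. A global digit is \emph{used} in every active frame, and a local digit is used in the last active frame only. In each frame where $d$ is used, we \emph{mark} the ports of the $\nu$ consecutive slots starting from slot $8d$ if $\kappa_d=1$, and starting from slot $8d+4$ if $\kappa_d=0$. Finally,
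$$
u(\kappa)=g+\sum_{\tau\text{ marked}}\delta_\tau .
$$
\end{defn}

For an admissible row $y$, write
$$
F_y(\kappa,\xi)=W\big(z+y+u(\kappa)+h(\xi)\big).
$$

\begin{thm}\label{absorber}
There is an absolute constant $C_0$ such that the following statements hold.
\begin{enumerate}
\item[i)] For all $\kappa$ and $\xi$, we have $W(u(\kappa)+h(\xi))\le\Lambda$, where $\Lambda=C_0\,\ell^8nL^\beta$.
\item[ii)] Let $y$ be admissible, and let $\kappa,\xi$ be independent and uniform in $\{0,1\}^D$. With probability at least $1-n^{-2}$, for all integers $A,B$ with $|A|,|B|\le(3^r-1)/2$, there exists $\xi'\in\{0,1\}^D$ such that
$$
F_y(\kappa,\xi')=F_y(\kappa,\xi)+4(A\mu+B).
$$
\end{enumerate}
\end{thm}

Two lemmas are needed. The first shows that $\kappa$ and $\xi$ interact only through an explicit bilinear term. For a digit $d$ of level $b$, put $m_d=3^b$ if $d$ is local, and $m_d=3^b\mu$ if $d$ is global.

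\begin{lem}\label{bilinear}
Let $y$ be admissible. Put $\varepsilon=1$ if $z=0$, and $\varepsilon=-1$ otherwise. Then
$$
F_y(\kappa,\xi)=F_y(\kappa,0)+F_y(0,\xi)-F_y(0,0)+4\varepsilon\sum_dm_d\kappa_d\xi_d .
$$
\end{lem}

\begin{proof}
Write $h=h(\xi)$. Since $h$ is $Q$-periodic, the number of ones in the rows $i\ge Q$ does not depend on $\xi$. We study the rows $i<Q$.

For a port $\tau$ of an active frame, let $C_\tau$ be the set of sites $P=(i,j)$ with $i<Q$ and $a_P(\delta_\tau)=1$. For such a site, the interval $[j,j+i]$ contains $\tau$, so it lies in the window of $\tau$. Hence the sets $C_\tau$ are disjoint, and $\nabla y$ vanishes on them. Marking $\tau$ flips the entries of $C_\tau$. The number of ones in the rows $i<Q$ is therefore a function of $\xi$ alone, plus
\begin{equation}\label{marks}
\sum_{\tau\text{ marked}}\ \sum_{P\in C_\tau}(-1)^{a_P(z+g+h)} .
\end{equation}

Consider the $\nu$ ports marked for a digit $d$ in one frame, and let $\tau$ be the first of them. Together they contribute
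$$
\varepsilon\sum_{P\in C_\tau}(-1)^{a_P(g+h)}
$$
to \eqref{marks}. This is clear if $z=0$. If $z\ne0$, the three windows are translates of one another by $4Q$, and $g+h$ is the same on each. At three corresponding sites, $\nabla z$ takes the values $0,1,1$ in some order, and the three signs add up to $-1$.

Now let $\tau$ be the port of slot $8d$. The port of slot $8d+4$ is $\tau+16Q$. The row $h$ is the same on the two windows, and $g$ vanishes on the second. So changing $\kappa_d$ from $0$ to $1$ changes the contribution of this frame by
$$
\varepsilon\sum_{P\in C_\tau}(-1)^{a_P(h)}\big((-1)^{a_P(g)}-1\big)=-2\varepsilon\sum_{P\in C_\tau,\ a_P(g)=1}(-1)^{a_P(h)} .
$$
Let $b$ be the level of $d$, and let $P=(i,j)\in C_\tau$. If $i\ge2^b$, then $a_P(g)=0$, because $g$ is $2^b$-periodic on the window. If $i<2^b$, then $\tau$ is the only multiple of $2^b$ in $[j,j+i]$, so $a_P(g)=1$ and $a_P(h)=\xi_d$. Exactly $3^b$ sites of $C_\tau$ have $i<2^b$. The change is thus
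$$
-2\varepsilon\,3^b(-1)^{\xi_d}=-2\varepsilon\,3^b+4\varepsilon\,3^b\xi_d .
$$
Summing over the digits and over the frames where they are used, we find that $F_y(\kappa,\xi)-4\varepsilon\sum_dm_d\kappa_d\xi_d$ is a function of $\kappa$ plus a function of $\xi$. This is the stated identity.
\end{proof}

We have no control over the term $F_y(0,\xi)$, except that it takes few values. The second lemma shows that this is enough: the term can be kept fixed while the bilinear term is moved.

\begin{lem}\label{switch}
Let $\Psi$ be any function on $\{0,1\}^D$ with at most $n^2$ values, and let $I_1,\ldots,I_{2r}$ be the stages. Let $\kappa,\xi$ be independent and uniform in $\{0,1\}^D$. With probability at least $1-n^{-2}$, for every $\eta\in\{-1,0,1\}^{2r}$ there exists $\xi'\in\{0,1\}^D$ such that $\Psi(\xi')=\Psi(\xi)$ and
$$
\sum_{d\in I_m}\kappa_d(\xi'_d-\xi_d)=\eta_m\qquad(1\le m\le2r).
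$$
\end{lem}

\begin{proof}
In each stage choose $\ell^4$ disjoint \emph{groups} of $\ell^2$ digits. As $r\le\ell$, there are at most $2\ell^5$ groups. Given a group $\Gamma$, call two elements of $\{0,1\}^D$ equivalent if they agree outside $\Gamma$, have the same number of ones, and have the same image under $\Psi$. Let $\pi_\Gamma$ be a permutation of $\{0,1\}^D$ that acts as a single cycle on each equivalence class. Its fixed points are the classes with one element, so their proportion is at most $n^2(\ell^2+1)2^{-\ell^2}$.

Call $\xi$ \emph{good} if no product of at most $2\ell$ permutations $\pi_\Gamma$, the empty product included, sends $\xi$ to a fixed point of some $\pi_{\Gamma'}$. Each product preserves the uniform distribution. So $\xi$ fails to be good with probability at most
$$
(2\ell^5+1)^{2\ell+1}\,n^2(\ell^2+1)\,2^{-\ell^2}\le\tfrac12n^{-2}.
$$

Fix a good $\xi$ and a vector $\eta$. Starting from $\xi^{(0)}=\xi$, we treat the stages in order. If $\eta_m=0$, put $\xi^{(m)}=\xi^{(m-1)}$. Otherwise, take the first group $\Gamma\subset I_m$ such that
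\begin{equation}\label{step}
\sum_{d\in\Gamma}\kappa_d\big(\pi_\Gamma\xi^{(m-1)}-\xi^{(m-1)}\big)_d=\eta_m ,
\end{equation}
and put $\xi^{(m)}=\pi_\Gamma\xi^{(m-1)}$. If such a group exists at every step, then $\xi'=\xi^{(2r)}$ has the required properties.

The vector $\xi^{(m-1)}$ depends only on the coordinates of $\kappa$ in the earlier stages; condition on these. Since $\xi$ is good, $\pi_\Gamma\xi^{(m-1)}-\xi^{(m-1)}$ has $c$ entries equal to $1$ and $c$ entries equal to $-1$, for some $c$ with $1\le c\le\ell^2/2$. So \eqref{step} holds with probability
$$
\binom{2c}{c+1}4^{-c}\ge\frac1{2(2c+1)}\ge\frac1{4\ell^2}.
$$
These events are independent for the $\ell^4$ groups of $I_m$. Hence step $m$ fails with probability at most $\exp(-\ell^2/4)$. Summing over $m$ and $\eta$ gives at most $2\ell\,3^{2\ell}\exp(-\ell^2/4)\le\frac12n^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{absorber}]
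For i) we apply Lemma~\ref{comb}. The row $h(\xi)$ is a sum of at most $D$ rows of type~b) with $S=Q$. The row $g$ is a sum of $D$ rows of type~b) with $S=q$. A port marked for a local digit is a single point in the last $4q$ positions. The ports marked for a global digit form $\nu$ arithmetic progressions with difference $q$. Each of these is a full residue class modulo $q$, with its terms in $[0,L)$ removed and at most two terms in the last $2q$ positions removed. The terms in $[0,L)$ split into at most $\ell+1$ combs, according to the binary expansion of $L/q$. In all, $u(\kappa)+h(\xi)$ is a sum of $O(D\ell)$ rows to which Lemma~\ref{comb} applies with $S\le4L$. This proves i).

For ii), apply Lemma~\ref{switch} to $\Psi(\xi)=F_y(0,\xi)$, which takes at most $t_n+1\le n^2$ values. Both $\varepsilon A$ and $\varepsilon B$ have expansions $\sum_{b<r}\eta_b3^b$ with coefficients in $\{-1,0,1\}$. Assign the coefficients of $\varepsilon A$ to the global stages and those of $\varepsilon B$ to the local stages. For the resulting $\xi'$, Lemma~\ref{bilinear} gives
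$$
F_y(\kappa,\xi')-F_y(\kappa,\xi)=4\varepsilon\sum_dm_d\kappa_d(\xi'_d-\xi_d)=4(A\mu+B).\qedhere
$$
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{ends}]
The upper bound is Proposition~\ref{few}. For the lower bound, note that $17\alpha<93$. If $K<3\ell^{17}n$, the claimed bound is less than $1$, and it holds because $0$ and $M_n$ are weights.

Otherwise, let $r\ge1$ be the largest integer with $2\ell^{17}n(3/2)^r\le K$. Then $(K/n)^\alpha=O(\ell^{93}9^r)$. From $K\le n^\gamma$ and $1/(\gamma-1)>4$ we get $6^r\le n\ell^{-68}$. So $2^r\le\sqrt n$, and \eqref{mu} gives $\mu\ge3^r$.

Apply Theorem~\ref{absorber} with $L=q$ and $y=0$, taking $z=0$ for the lower end and $z\ne0$ for the upper end. Since $\mu\ge3^r$, the $9^r$ integers $A\mu+B$ are distinct. We obtain $9^r$ distinct weights, all within $\Lambda$ of $W(z)$. As $8+14\beta<17$,
$$
\Lambda=O\big(\ell^{8+14\beta}n(3/2)^r\big)\le K/2 .
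$$
By \eqref{zweight}, these weights lie in the required interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $w$ satisfy the hypotheses of i) or ii).

\medskip\noindent\emph{Step 1: the parameters.}
If $w\le0.26n^2$, take $z=0$. Otherwise take $z\in\Per\setminus\{0\}$ of even weight. Put $K=|w-W(z)|$. By \eqref{zweight} we have $K\ge0.99\Delta(w)$, and $w<W(z)$ when $z\ne0$.

Let $r$ be the least integer with $6^r\ge n$. Then $2^r\le\sqrt n$, and $n(3/2)^r$ has order $n^\gamma$. Let $L$ be the least multiple of $q$ such that
$$
L\ge\min(24K/n,\ 0.9n).
$$
We use Section~7 with these values of $z$, $r$ and $L$. Since $L\le q+24K/n$ and $8+14\beta<17$,
\begin{equation}\label{cheap}
\Lambda=O\big(\ell^{8+14\beta}n^\gamma+\ell^8n(K/n)^\beta\big)=o(K).
\end{equation}
By \eqref{mu}, we have $\mu\le n/2^r\le3^r$. So the numbers $A\mu+B$ of Theorem~\ref{absorber} include all integers of absolute value at most $\mu(3^r-1)/2$. By \eqref{mu} again, this bound has order $n^\gamma\ell^{-14}$, and so it exceeds $n^{1.2}$.

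\medskip\noindent\emph{Step 2: a short list of admissible rows.}
Let $\omega$ be the row of Proposition~\ref{odd} if $n'>1$, and let $\omega=0$ if $n'=1$. Let $y^*$ agree with $110110\cdots$ in the first $L$ positions and vanish elsewhere. Choose $\kappa,\xi\in\{0,1\}^D$ and $\rho\in\F^n$ uniformly and independently. Consider the list
$$
\mathcal Y=\big\{\rho^{(t)}+c\,y^*+c'\omega+f\ \big|\ 0\le t\le L,\ c,c'\in\F,\ f\in\mathcal E\big\}.
$$
All its members are admissible. For $\omega$, note that the position $2^v-1$ is either less than $q$ or the last position of a frame. The list has $O(n)$ members and does not depend on $(\kappa,\xi)$. By Theorem~\ref{absorber} and Step~1, the following holds with probability $1-O(1/n)$:
\begin{equation}\label{event}
F_y(\kappa,\xi)+4m\in\Wn\qquad\text{for all }y\in\mathcal Y\text{ and all integers }m\text{ with }|m|\le n^{1.2}.
\end{equation}

\medskip\noindent\emph{Step 3: the starting row.}
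In this step and the next, $\kappa$ and $\xi$ are fixed. Write $u=u(\kappa)$ and $h=h(\xi)$. Let $x^0$ be $z+u+h$ or $z+u+h+\omega$, chosen so that $W(x^0)\equiv w\pmod2$. When $n'=1$, the first choice works, since $w$ and all weights are even. We claim that
\begin{equation}\label{start}
W(x^0+z)\le0.6K .
\end{equation}
If $\omega$ is not added, this follows from \eqref{cheap}. If $\omega$ is added and $w$ is odd, use also $W(\omega)\le\Omega_n\le\Delta(w)/2$. If $\omega$ is added and $w$ is even, then $W(u+h)$ is odd, because $W(z)$ is even. Proposition~\ref{odd} then gives $W(\omega)\le3W(u+h)\le3\Lambda$, and \eqref{start} again follows from \eqref{cheap}.

By \eqref{start}, we have $E_0(x^0)<w$ if $z=0$, and $E_0(x^0)>w$ if $z\ne0$.

\medskip\noindent\emph{Step 4: crossing the value $w$.}
We find a row $x$ of the form $z+u+h+c\,y^*+c'\omega$ and an integer $t\le L$ such that
\begin{equation}\label{near}
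W(x)\equiv w\pmod2\qquad\text{and}\qquad|E_t(x)-w|\le n .
\end{equation}

\smallskip\noindent\emph{Case 1: $L\ge24K/n$.}
At least $nL/2\ge12K$ sites have $j<L$. By \eqref{mean} and \eqref{start}, we have $|E_L(x^0)-E_L(z)|\le0.6K$. If $z=0$, then $E_L(x^0)\ge5.4K>w$. If $z\ne0$, the number of ones in each column of $\nabla z$ is at least two thirds of its length, minus one. Hence
$$
E_L(x^0)\le W(z)-\tfrac16\cdot12K+L+0.6K<W(z)-K=w .
$$
In both situations $w$ lies between $E_0(x^0)$ and $E_L(x^0)$. Lemma~\ref{approx} gives \eqref{near} with $x=x^0$.

\smallskip\noindent\emph{Case 2: $L<24K/n$ and $z\ne0$.}
Here $L\ge0.9n$, so \eqref{mean} gives
$$
E_L(x^0)\le\tfrac12(t_n+t_{n-L})\le0.2525n^2+n<w .
$$
We conclude as in Case~1.

\smallskip\noindent\emph{Case 3: $L<24K/n$ and $z=0$.}
Again $L\ge0.9n$. Let $x^1$ be $x^0+y^*$ or $x^0+y^*+\omega$, chosen so that $W(x^1)\equiv w\pmod2$. If $\omega\ne0$, then $2^v\le(n+2)/3<L$. So $x^0$ and $x^1$ agree outside the first $L$ positions, and $E_L(x^1)=E_L(x^0)$. The triangle $\nabla y^*$ contains the triangle of size $L$ generated by $110110\cdots$. Therefore
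$$
E_0(x^1)=W(x^1)\ge L^2/3-L-\Lambda-\Omega_n\ge0.27n^2-o(n^2)>w .
$$
The sequence
$$
E_0(x^0),\ E_1(x^0),\ \ldots,\ E_L(x^0)=E_L(x^1),\ E_{L-1}(x^1),\ \ldots,\ E_0(x^1)
$$
starts below $w$, ends above $w$, and has steps of size at most $n/2$. One of its terms gives \eqref{near}.

\medskip\noindent\emph{Step 5: conclusion.}
The row $x$ and the integer $t$ in \eqref{near} depend only on $(\kappa,\xi)$, so they are independent of $\rho$. The parity of $W(\rho^{(t)})$ is a linear form in $\rho$, and it is therefore even with probability at least $1/2$. By Lemma~\ref{approx}, with probability at least $1/2-o(1)$,
$$
W(x+\rho^{(t)})\equiv w\pmod2\qquad\text{and}\qquad|W(x+\rho^{(t)})-w|\le2n\log n .
$$
So there is a choice of $(\kappa,\xi,\rho)$ for which these two conditions and \eqref{event} all hold. Lemma~\ref{four} provides $f\in\mathcal E$ such that $W(x+\rho^{(t)}+f)\equiv w\pmod4$. This weight is within $2n\log n+14n$ of $w$, and it equals $F_y(\kappa,\xi)$ for some $y\in\mathcal Y$. By \eqref{event}, $w\in\Wn$.
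\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{BO} H.~Belbachir and R.~Ouchene. Delannoy--Steinhaus triangles over $\Z/2\Z$: weight spectrum, balanced triangles, and extremal values. arXiv:2608.17606, 2026.

\bibitem{BM1} J.~M.~Brunat and M.~Maureso. Small and large weights in Steinhaus triangles. arXiv:1707.06698, 2017.

\bibitem{BM2} J.~M.~Brunat and M.~Maureso. Steinhaus triangles generated by vectors of the canonical bases. arXiv:1707.06965, 2017.

\bibitem{Chang} G.~J.~Chang. Binary triangles. \emph{Bull. Inst. Math. Acad. Sinica}, 11:209--225, 1983.

\bibitem{Chappelon2017} J.~Chappelon. Periodic balanced binary triangles. \emph{Discrete Math. Theor. Comput. Sci.}, 19(3):\#13, 2017.

\bibitem{Chappelon2025} J.~Chappelon. Balanced Steinhaus triangles. arXiv:2508.05159, 2025.

\bibitem{EH} S.~Eliahou and D.~Hachez. On a problem of Steinhaus concerning binary sequences. \emph{Experiment. Math.}, 13(2):215--229, 2004.

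\bibitem{Harborth} H.~Harborth. Solution of Steinhaus's problem with plus and minus signs. \emph{J. Combin. Theory Ser. A}, 12:253--259, 1972.

\bibitem{Malyshev} F.~M.~Malyshev. Distribution of the extreme values of the number of ones in Boolean analogues of the Pascal triangle. \emph{Discrete Math. Appl.}, 27(3):149--176, 2017.

\bibitem{MK} F.~M.~Malyshev and E.~V.~Kutyreva. On the distribution of the number of ones in a Boolean Pascal's triangle. \emph{Discrete Math. Appl.}, 16(3):271--279, 2006.

\bibitem{MCJ} J.~L.~Massey, D.~J.~Costello and J.~Justesen. Polynomial weights and code constructions. \emph{IEEE Trans. Inform. Theory}, 19:101--110, 1973.

\bibitem{Molluzzo} J.~C.~Molluzzo. Steinhaus graphs. In \emph{Theory and Applications of Graphs}, Lecture Notes in Math. 642, pages 394--402. Springer, 1978.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.}, 15:229--251, 2006.

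\bibitem{Steinhaus} H.~Steinhaus. \emph{One Hundred Problems in Elementary Mathematics}. Basic Books, New York, 1964.

\end{thebibliography}

\end{document}
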